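\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\con}{\operatorname{Cont}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of O.~Sapir's sufficient condition for the non-finite basis property of Lee monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O.~Sapir proved that a monoid is non-finitely based if its identities preserve the type of every two-letter word of height at most $5$ and include a certain series built from Jackson words. We give a short self-contained proof of this theorem. We show that a derivation of a long identity of the series from short identities would force the monoid to satisfy a two-variable identity whose sides have heights $5$ and $7$. The application to the Lee monoids $L_\ell^1$, $\ell\ge5$, is included.
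\end{abstract}

\section{Introduction}

A semigroup is {\em finitely based} (FB) if the variety it generates can be defined by finitely many identities, and {\em non-finitely based} (NFB) if it cannot. We treat monoids as semigroups and write $\var S$ for the variety generated by $S$. Words are taken over a countably infinite set $\mathfrak A$ of variables, and a {\em substitution} is an endomorphism of the free monoid $\mathfrak A^*$. In particular, a substitution may erase variables.

Finite NFB monoids have been known since the work of P.~Perkins \cite{P}. A more recent series of examples consists of the {\em Lee monoids} $L_\ell^1$, that is, the semigroups
\[
L_\ell=\langle a,b\mid aa=a,\ bb=b,\ \underbrace{abab\cdots}_{\text{length }\ell}=0\rangle,\qquad \ell\ge2,
\]
with an identity element adjoined. Among them only $L_2^1$ is FB. Its finite basis was found by C.~Edmunds \cite{Ed}, while the non-finite basis property is due to W.~Zhang \cite{WTZ} for $\ell=3$, to I.~Mikhailova and O.~Sapir \cite{IO} for $\ell=4$, and to O.~Sapir \cite{OS} for all $\ell\ge5$. The last result comes from a general sufficient condition \cite[Theorem~2.1]{OS}, which we restate as Theorem~\ref{main} and reprove here.

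The proof in \cite{OS} shows that short identities can change a certain long word only in its exponents. It rests on twelve auxiliary statements. These compare the two sides of an identity block by block, merge variables whose images are powers of the same letter, and estimate distances inside Jackson words. The proof in \cite{IO}, for a different series of identities, builds on the same machinery. The later method of \cite{SV,GSV} requires that no sparse word, such as $xt_1xt_2x$, be a side of a non-trivial identity. It does not apply to $L_5^1$, which satisfies $xt_1xt_2x\approx x^2t_1xt_2x$.

Our proof follows only a two-letter word $\widehat{\bf W}$ attached to each word ${\bf W}$ of a derivation. To form $\widehat{\bf W}$, one changes the first occurrence of a variable $p_j$ into $x$ and then erases all variables except $x$ and $y$. The point is that $n$ different variables $p_1,\dots,p_n$ give the same result, so $j$ can be chosen afresh at each step. For a step that uses fewer than $n$ variables, the first occurrence of some $p_j$ comes from a variable that occurs only once, and therefore it can be changed without spoiling the step. The argument takes two lemmas and needs no blocks, merging or distance estimates.

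Several ingredients are borrowed. Following an invariant along a derivation is the standard syntactic method; see \cite[Section~4]{MV} and \cite[Fact~2.1]{OS1}. Counting arguments that produce a variable with a single occurrence are used in \cite{OS,IO,SV,GSV}. The notions of type and height are taken from \cite{OS}, as is the device of locating such a variable by substituting a word that raises the height \cite[Lemma~3.5]{OS}. What we add is the invariant $\widehat{\bf W}$ and the way of choosing $j$. The only result we use without proof is Birkhoff's completeness theorem for equational logic.

\section{The sufficient condition and its application to Lee monoids}

Let $\con({\bf u})$ be the set of variables of a word ${\bf u}$, and let $\overline{\bf u}$ be ${\bf u}$ read backwards. Erasing from ${\bf u}$ all variables other than $c,d,\dots$ gives the word ${\bf u}(c,d,\dots)$. The {\em type} of ${\bf u}$ is the word obtained by shrinking every maximal run of a variable to a single letter. We write ${\bf u}\sim{\bf v}$ if ${\bf u}$ and ${\bf v}$ have the same type. The {\em height} of a word in two variables $a,b$ is the length of its type. For instance, $a^2ba^3b^2$ has type $abab$ and height $4$. A monoid $M$ has {\em Property} (C$_5$) if the following holds.

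\medskip
$\bullet$ (C$_5$) Whenever $M\models{\bf u}\approx{\bf v}$ and ${\bf u}\in\{a,b\}^+$ has height at most $5$, we have ${\bf u}\sim{\bf v}$.
\medskip

The identities of a monoid are closed under substitutions, including erasing ones. So (C$_5$) can be applied to any $\Theta({\bf u})\approx\Theta({\bf v})$ such that $M\models{\bf u}\approx{\bf v}$ and $\Theta({\bf u})$ is a non-empty word in at most two variables of height at most $5$. (The word $\Theta({\bf v})$ is then non-empty as well, since otherwise $M\models a^rb\approx b$ for some $r>0$, contrary to (C$_5$).)

For $n>3$ and $k\ge1$ put
\[
{\bf J}_{n,k}=\prod_{i=1}^{n}\bigl(x_i^k\,x_{i+n}^k\,x_{i+2n}^k\cdots x_{i+(n-1)n}^k\bigr).
\]
These words were introduced by M.~Jackson \cite{MJ} for $k=1$ and in \cite{OS} for arbitrary $k$.

\begin{theorem}[{O.~Sapir \cite[Theorem 2.1]{OS}}]\label{main}
Let $M$ be a monoid with Property {\rm(C$_5$)}. Suppose that for every $n>3$ there is $k\ge1$ such that
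\begin{equation}\label{e1}
(x_1\cdots x_{n^2})\,{\bf J}_{n,k}\,(x_{n^2}\cdots x_1)\approx
(x_1\cdots x_{n^2})\,\overline{{\bf J}_{n,k}}\,(x_{n^2}\cdots x_1)
\end{equation}
holds in $M$. Then $M$ is NFB.
\end{theorem}

The proof is given in Sections~\ref{sec:words} and~\ref{sec:thm}. For completeness, we first deduce the result on Lee monoids, by essentially the same verification as in \cite{OS}.

\begin{cor}[{\cite[Corollary 2.5]{OS}}]
If $M$ is a monoid and $\var L_5^1\subseteq\var M\subseteq\var L_\ell^1$ for some $\ell\ge5$, then $M$ is NFB.
\end{cor}

\begin{proof}
The non-zero elements of $L_\ell$ are the alternating words in $a,b$ that do not contain $abab\cdots$ of length $\ell$.

Let $M\models{\bf u}\approx{\bf v}$, where ${\bf u}\in\{a,b\}^+$ has height at most $5$. Interchanging the two variables if necessary, assume that ${\bf u}$ begins with $b$. Evaluate the identity in $L_5^1$, sending $a$ and $b$ to the generators with these names and all other variables to $0$. The value of ${\bf u}$ is its type, which is a prefix of $babab$ and hence non-zero. Since ${\bf v}$ has the same value, ${\bf v}\sim{\bf u}$. Thus $M$ has Property (C$_5$).

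It remains to check \eqref{e1} in $L_\ell^1$, and we do this for $k=\ell$. If some $x_i$ takes a value outside $\{1,a,b\}$, then the $\ell$th power of this value is $0$, and both sides vanish. Otherwise the sides become ${\bf w}$ and $\overline{\bf w}$ for some ${\bf w}\in\{a,b\}^*$. If ${\bf w}$ is non-empty, then it begins and ends with the same letter, namely the value of the first $x_i$ not sent to $1$. So the type of ${\bf w}$ is a palindrome, and ${\bf w}=\overline{\bf w}$ in $L_\ell^1$.
\end{proof}

\section{Words that form an identity with ${\bf U}_n$}\label{sec:words}

From now on $M$ satisfies the hypotheses of Theorem~\ref{main}. Fix $n>3$ and the corresponding $k$. Erase from \eqref{e1} all variables except
\[
x=x_1,\quad y=x_2,\quad p_i=x_{3+(i-1)n},\quad q_i=x_{4+(i-1)n}\qquad(1\le i\le n).
\]
We find that $M$ satisfies
\[
{\bf U}_n={\bf P}\,{\bf X}\,\overline{\bf P}\ \approx\ {\bf P}\,\overline{\bf X}\,\overline{\bf P}={\bf V}_n,
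\]
where
\[
{\bf P}=xy\,(p_1q_1)\cdots(p_nq_n),\qquad
{\bf X}=x^ky^k\,(p_1^k\cdots p_n^k)(q_1^k\cdots q_n^k).
\]

\begin{lemma}\label{shape}
Suppose that $M\models{\bf U}_n\approx{\bf W}$. Then

{\rm(i)} $\con({\bf W})=\con({\bf P})$, and ${\bf W}(c,d)\sim cdcdc$ whenever $c$ precedes $d$ in ${\bf P}$; in particular, the first occurrences of variables in ${\bf W}$ are ordered as in ${\bf P}$;

{\rm(ii)} ${\bf W}={\bf C}_1{\bf A}{\bf C}_2{\bf B}{\bf C}_3$, where ${\bf C}_1,{\bf C}_2,{\bf C}_3\in\{x,y\}^+$, the words ${\bf A},{\bf B}$ belong to $\{p_1,q_1,\dots,p_n,q_n\}^+$, and ${\bf A}$ contains every $p_j$;

{\rm(iii)} if $i<j$, then no gap between two consecutive occurrences of $p_j$ in ${\bf W}$ contains both $p_i$ and $q_i$.
\end{lemma}

\begin{proof}
(i) The word ${\bf U}_n(c,d)$ is $cd\,c^kd^k\,dc$ or $cd\,d^kc^k\,dc$. Both have type $cdcdc$, so ${\bf W}(c,d)\sim cdcdc$ by (C$_5$). If $e\notin\con({\bf P})$, then likewise ${\bf W}(x,e)\sim{\bf U}_n(x,e)\sim x$, so $e\notin\con({\bf W})$.

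(ii) Substitute $a$ for $x$ and $y$, and $b$ for all other variables. The image of ${\bf U}_n$ has type $ababa$. By (C$_5$) so does the image of ${\bf W}$, which gives the factorization. The variable $p_j$ cannot be confined to ${\bf B}$, because ${\bf W}(x,p_j)\sim xp_jxp_jx$.

(iii) By (i), each of $p_i$ and $q_i$ occurs before the first $p_j$, after the last $p_j$, and in exactly one gap between consecutive occurrences of $p_j$. Suppose that this is the same gap for both. Substitute $a$ for $p_i$ and $q_i$, substitute $b$ for $p_j$, and erase all other variables. Then the image of ${\bf W}$ has type $ababa$, whereas the image of
\[
{\bf U}_n(p_i,q_i,p_j)=(p_iq_ip_j)(p_i^kp_j^kq_i^k)(p_jq_ip_i)
\]
has type $abababa$. This contradicts (C$_5$).
\end{proof}

The factorization in (ii) is unique, so for every ${\bf W}$ as in Lemma~\ref{shape} we can define
\[
\widehat{\bf W}={\bf C}_1\,x\,{\bf C}_2\,{\bf C}_3.
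\]
Since ${\bf A}$ contains every $p_j$, the following is true for each $j=1,\dots,n$.

\medskip
$(*)$ Changing the first occurrence of $p_j$ in ${\bf W}$ into $x$, and then erasing all variables other than $x$ and $y$, produces $\widehat{\bf W}$.

\section{Proof of Theorem \ref{main}}\label{sec:thm}

\begin{lemma}\label{step}
Let ${\bf u}\approx{\bf v}$ be an identity of $M$ in fewer than $n$ variables, and let ${\bf W}=\Theta({\bf u})$ and ${\bf W}'=\Theta({\bf v})$ for a substitution $\Theta$. If $M\models{\bf U}_n\approx{\bf W}$, then $M\models\widehat{\bf W}\approx\widehat{{\bf W}'}$.
\end{lemma}

\begin{proof}
Note that $M\models{\bf U}_n\approx{\bf W}'$, so $\widehat{{\bf W}'}$ is defined.

For each $j=1,\dots,n$ take the leftmost variable of ${\bf u}$ whose image under $\Theta$ contains $p_j$. Some two indices $i<j$ give the same variable $t$. The image of the first occurrence of $t$ covers the first $p_i$ and the first $p_j$ of ${\bf W}$. By Lemma~\ref{shape}(i), the first $q_i$ lies between them. Hence
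\[
\Theta(t)={\bf G}\,p_j\,{\bf H},\qquad\text{where ${\bf G}$ contains $p_i$ and $q_i$ but not $p_j$.}
\]
A second occurrence of $t$ in ${\bf u}$ would place a copy of ${\bf G}$ between two consecutive occurrences of $p_j$ in ${\bf W}$, contrary to Lemma~\ref{shape}(iii). So $t$ occurs in ${\bf u}$ exactly once.

Now substitute $ab$ for $t$, substitute $b$ for every other variable whose image under $\Theta$ contains $p_j$, and erase the remaining variables. Then ${\bf u}$ becomes a word of type $ab$, and by (C$_5$) so does ${\bf v}$. Therefore $t$ occurs exactly once in ${\bf v}$ as well, and no variable to the left of it in ${\bf v}$ has $p_j$ in its image under $\Theta$.

Thus in both ${\bf W}$ and ${\bf W}'$ the first $p_j$ is the one displayed in $\Theta(t)$. Define a substitution $\Psi$ by changing the image of $t$ to ${\bf G}\,x\,{\bf H}$, keeping the other images under $\Theta$, and then erasing from all images every variable other than $x$ and $y$. By $(*)$, we have $\Psi({\bf u})=\widehat{\bf W}$ and $\Psi({\bf v})=\widehat{{\bf W}'}$. Hence $M\models\widehat{\bf W}\approx\widehat{{\bf W}'}$.
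\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ has a finite basis $\Sigma$. Choose $n>3$ so that each identity in $\Sigma$ has fewer than $n-2$ variables. By Birkhoff's completeness theorem \cite[Chapter~II, \S14]{BS}, there is a sequence of words
\[
{\bf U}_n={\bf W}_0,\ {\bf W}_1,\ \dots,\ {\bf W}_r={\bf V}_n
\]
in which each step replaces a factor $\Theta({\bf s})$ by $\Theta({\bf s}')$, where $\Theta$ is a substitution and ${\bf s}\approx{\bf s}'$ or ${\bf s}'\approx{\bf s}$ belongs to $\Sigma$. In particular, $M\models{\bf U}_n\approx{\bf W}_h$ for all $h$.

Represent the possibly empty words to the left and right of the replaced factor by two new variables $z$ and $z'$. Then the step becomes a substitution instance of $z{\bf s}z'\approx z{\bf s}'z'$, which is an identity of $M$ in fewer than $n$ variables. Applying Lemma~\ref{step} to every step, we conclude that $M$ satisfies
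\[
\widehat{{\bf U}_n}=(xy)\,x\,(x^ky^k)(yx)\ \approx\ (xy)\,x\,(y^kx^k)(yx)=\widehat{{\bf V}_n}.
\]
The left side has height $5$ and the right side has height $7$, contrary to (C$_5$). Therefore $M$ is NFB.
\end{proof}

\end{document}
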